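\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rema}{Remark}[section]
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Sp{{\mathbb S}}
\def\Dk{{\mathbb D}}
\def\A{{\mathcal A}}
\def\M{{\mathcal M}}
\def\HH{{\mathcal H}}
\def\DD{{\mathcal D}}
\def\KK{{\mathcal K}}
\def\fa{{\mathfrak a}}
\def\pa{\partial}
\def\om{\omega}
\def\ep{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Critical mass and asymptotic behaviour in hyperbolic chemotaxis]
{Sharp critical mass in the plane and convergence to equilibrium on networks
for a hyperbolic-parabolic model of chemotaxis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study cells which move at constant speed $\lambda$ and turn at rates growing
linearly with the gradient of an attractant, which they produce at rate $a$ and
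which has diffusivity $D$. Under a balance condition, satisfied by the linear
response kernels, the system has a decreasing free energy. In the plane we prove
that the critical mass is exactly $8\pi\lambda D/a$: up to and including this
value all solutions with compactly supported cell density are global, with no
symmetry assumption, and for every larger mass there are solutions which blow up
in finite time. On a finite network, where the model is the Cattaneo chemotaxis
system with positive turning rates, solutions of any size are global and bounded.
If the attractant is continuous at the nodes and $\lambda,a$ are the same on all
arcs, each of them converges to a stationary solution.
\end{abstract}
\maketitle

\section{\bf Introduction}

This paper is about solutions of arbitrary size of the hyperbolic-parabolic system
\begin{equation}\label{sys}
\left\{\begin{array}{l}
\displaystyle\pa_t f+\lambda\,\om\cdot\nabla f=
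\int\big(k(\om,\om',\nabla\psi)f(\om')-k(\om',\om,\nabla\psi)f(\om)\big)\,d\om',\\[3mm]
\displaystyle\pa_t\psi=D\Delta\psi+au-b\psi,\qquad u=\int f\,d\om ,
\end{array}\right.
\end{equation}
on a finite network and in the plane. Here $f(x,\om,t)$ is the density of the
cells moving with speed $\lambda$ in the direction $\om$, $\psi$ is the
chemoattractant, and $k(\om,\om',\nabla\psi)$ is the rate of turning from $\om'$
to $\om$, as in the velocity-jump models of \cite{ODA}.

In one dimension $\om=\pm1$. Writing $f(\pm1)=u\pm v$, for the kernels considered
below the first equation becomes
\begin{equation}\label{cat}
\pa_tu+\lambda\pa_xv=0,\qquad
\pa_tv+\lambda\pa_xu=u\,\pa_x\psi-B(\pa_x\psi)\,v .
\end{equation}
For a constant friction $B=\beta$ this is the Cattaneo-type model of
\cite{GA,GMNR}. Its turning rates $\frac12(\beta\mp\pa_x\psi)$ are not both
non-negative where $|\pa_x\psi|>\beta$. To keep the meaning of the model for large
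solutions one has to let $B$ grow. The choice $B(p)=\max\{\beta,2|p|\}$, for
instance, leaves the equations unchanged wherever the gradient is moderate.

On networks, the model with constant friction describes fibroblasts on scaffolds
and the slime mold Physarum. It was studied numerically in \cite{BNR}. Guarguaglini
and Natalini \cite{GN} and Guarguaglini \cite{G1,G2} proved global existence and
convergence for small perturbations of small stationary solutions; in \cite{G2},
which is our starting point, the boundary conditions are nonhomogeneous. For
one-dimensional models with non-negative rates, global existence for large data is
proved in \cite{HS,HKS}. Convergence to equilibrium for run and tumble equations is
known in linear and weakly nonlinear regimes, see for example \cite{MW,EY}.

Models with finite speed are meant to replace the parabolic Keller--Segel system,
whose large solutions are much better understood. That system has a free energy
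\cite{NSY}, and in bounded domains its bounded solutions converge \cite{FLP}. In
the plane the mass $8\pi$ separates global existence from blow-up: see \cite{BDP}
for the parabolic-elliptic case and \cite{CC,Mi,Ho} for the fully parabolic one. It
is natural to ask how much of this picture holds at finite speed. The global
existence theorems of \cite{CMPS,BC1} do not reach kernels of size $|\nabla\psi|$
at the position of the cell, which are critical in the plane. The closest result is
due to Bournaveas and Calvez \cite{BC2}. For the kernel given by the positive part
of the derivative of $\psi$ along the new velocity, and an elliptic equation for
$\psi$, they proved blow-up for large mass and global existence for small mass.
Both statements require radial symmetry, and there is a gap between the two masses.
To our knowledge, no sharp blow-up threshold was known for a velocity-jump model.

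We answer the question for all kernels which are comparable to $1+|\nabla\psi|$ and
are balanced, in the sense that $e^{\psi/\lambda}$ is a stationary density when
$\psi$ is frozen. This class contains the linear response kernels, both when the
signal biases the new direction and when it modulates the frequency of turning.

Our main result is that, for isotropic kernels in this class, \emph{the critical
mass in the plane is exactly}
$$\mu_c=\frac{8\pi\lambda D}{a}.$$
Without any symmetry, a solution can blow up only by forming a Dirac mass of weight
at least $\mu_c$, and all solutions with mass $\mu\le\mu_c$ are global (Theorem
\ref{glob}). For every $\mu>\mu_c$, radial solutions with low free energy blow up
in finite time (Theorem \ref{blow}).

On networks, with or without cycles, we prove that solutions are global and bounded
for any mass and any constant supply of attractant at the exits (Theorem
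\ref{bdd}). If the attractant is continuous at the nodes and $\lambda,a$ do not
depend on the arc, \emph{every solution converges to a stationary one} (Theorem
\ref{conv}), also for the large masses at which patterns form. The same holds for
constant friction, provided that it is large compared with the data (Theorem
\ref{const}). We do not treat fluxes of cells at the exits, nor convergence when
$\psi$ jumps at the nodes, nor the large time behaviour in the plane.

The proofs have three ingredients. The first is an $H$-theorem: the Keller--Segel
free energy, with the entropy of $f$ in place of that of $u$, decreases along
\eqref{sys}. The balance condition behind it is the one used to design piecewise
deterministic samplers \cite{BFR}. On networks we combine it with the
{\L}ojasiewicz--Simon inequality, as in \cite{FLP}, and with a corrector in the
spirit of \cite{HJ,DMS}. The second is a scale-invariant bound for $\sup f$,
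obtained from the flux of mass through backward light cones; fluxes through cones
play a similar role for the Vlasov--Maxwell system \cite{GS}. It takes the place of
parabolic smoothing, and lets us use the logarithmic Hardy--Littlewood--Sobolev
inequality as in \cite{BDP,CC}. The third is that a disc of radius $r$ holding
slightly more than the critical mass dissipates an amount of order $\sqrt r$ of
free energy, at least, within a time of order $r$. The idea of deriving blow-up
from a superlinear relation between energy and dissipation is due to Winkler
\cite{Wi}.

Section 2 describes the two problems and Section 3 their local solutions. The a
priori estimates are in Section 4. Section 5 treats networks, while Sections 6 and
7 contain the two halves of the result on the critical mass.

\section{\bf Statement of the problem}

Let $\Sp$ be $\{-1,1\}$ on a network and the unit circle in the plane, and let
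$d\om$ be the uniform probability measure on $\Sp$. We set
$$u=\int f\,d\om,\qquad v=\int\om f\,d\om,\qquad \Pi=\int|f-u|\,d\om ,$$
so that $|v|\le u$ and $|v|\le\Pi\le2u$ when $f\ge0$. We write $Q(f,\nabla\psi)$
for the right-hand side of the first equation in \eqref{sys}. The kernel
$k(\om,\om',p)$ is continuous, and locally Lipschitz in $p$ uniformly in
$\om,\om'$. We always assume that, for some $c_0,c_1>0$,
\begin{gather}
c_0(1+|p|)\le k(\om,\om',p)\le c_1(1+|p|),\label{K1}\\
Q(1,p)=\int\big(k(\om,\om',p)-k(\om',\om,p)\big)\,d\om'=\om\cdot p .\label{K2}
\end{gather}
Only in Section 7 do we also need isotropy:
\begin{equation}\label{K3}
k(O\om,O\om',Op)=k(\om,\om',p)\quad\text{for every orthogonal matrix }O .
\end{equation}
All three conditions hold for the linear response kernels
$$k=\max\{\beta,2|p|\}+\vartheta\,\om\cdot p-(1-\vartheta)\,\om'\cdot p,
\qquad\beta>0,\quad 0\le\vartheta\le1 .$$
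The initial density $f_0$ is continuous and non-negative, with mass
$\mu=\int u_0\,dx>0$.

\subsection*{The plane} Here $\lambda,D,a,b>0$, $f_0$ has compact support,
$\psi_0\in H^1(\R^2)$ and $\nabla\psi_0\in L^\infty(\R^2)$. The change of variables
$$x=\frac D\lambda x',\quad t=\frac D{\lambda^2}t',\quad\psi=\lambda\psi',\quad
f=\frac{\lambda^3}{aD}f'$$
preserves \eqref{K1}--\eqref{K3}, with new constants, and gives
$\mu=\lambda D\mu'/a$. So \emph{in the plane we take $\lambda=D=a=1$}, and then
$\mu_c=8\pi$. The closed disc with centre $x$ and radius $r$ is denoted by
$\Dk(x,r)$.

\subsection*{Networks} We use the notation of \cite{G2}. The network $\A$ is finite
and connected, with arcs $I_i=(0,L_i)$, $i\in\M$, inner nodes $N_\nu$ and outer
nodes $e_j$. The arcs meeting at $N_\nu$ are indexed by $\M^\nu$, and $I_{i(j)}$ is
the arc at $e_j$. The signs $\delta_i^\nu$ and $\eta_j$ equal $1$ if the arc ends
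at the node and $-1$ if it starts there. Function spaces on $\A$, and continuity,
are understood arc by arc, up to the endpoints.

Each arc has its own kernel $k_i$ and its own constants $\lambda_i,D_i,b_i>0$,
$a_i\ge0$. By \eqref{K2}, $k_i(\pm1,\mp1,p)=B_i(p)\pm p$ for some function $B_i$.
Hence $f^\pm=u\pm v$ satisfy
\begin{equation}\label{pm}
\pa_tf^\pm\pm\lambda_i\pa_xf^\pm=
\tfrac12\big(B_i(\psi_x)\pm\psi_x\big)f^\mp-\tfrac12\big(B_i(\psi_x)\mp\psi_x\big)f^\pm
\quad\text{on }I_i,
\end{equation}
which is \eqref{cat}. At the outer nodes we impose
\begin{equation}\label{bc}
v_{i(j)}(e_j)=0,\qquad
\eta_jD_{i(j)}\pa_x\psi_{i(j)}(e_j)+d_j\psi_{i(j)}(e_j)=P_j,
\end{equation}
with $d_j\ge0$ and $P_j\in\R$. At $N_\nu$ the cells obey the conditions of
\cite{GN,G2},
\begin{equation}\label{TC}
-\delta_i^\nu\lambda_iv_i=\sum_{j\in\M^\nu}\sigma^\nu_{ij}(u_j-u_i),\qquad
\sigma^\nu_{ij}=\sigma^\nu_{ji}\ge0,\qquad\sum_{j\ne i}\sigma^\nu_{ij}<\lambda_i,
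\end{equation}
where we have added the last inequality in order to preserve positivity. The
attractant obeys either the Kedem--Katchalsky conditions of \cite{GN,G2},
\begin{equation}\label{KC}
\delta_i^\nu D_i\pa_x\psi_i=\sum_{j\in\M^\nu}\alpha^\nu_{ij}(\psi_j-\psi_i),
\qquad\alpha^\nu_{ij}=\alpha^\nu_{ji}\ge0,
\end{equation}
or their formal limit for infinite permeability,
\begin{equation}\label{CC}
\psi_i=\psi_j\quad(i,j\in\M^\nu),\qquad\sum_{i\in\M^\nu}\delta_i^\nu D_i\pa_x\psi_i=0 .
\end{equation}
The data $f_0$ and $\psi_0\in H^2(\A)$ satisfy the conditions at the nodes.

We shall use \eqref{TC} in the following form. Let
$f_i^{in}=u_i+\delta_i^\nu v_i$ and $f_i^{out}=u_i-\delta_i^\nu v_i$ be the
densities entering and leaving $N_\nu$. Let
$(\Sigma^\nu u)_i=\sum_j\sigma^\nu_{ij}(u_i-u_j)$ and
$\boldsymbol\lambda={\rm diag}(\lambda_i)$. Then \eqref{TC} reads
\begin{equation}\label{scat}
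f^{out}=S^\nu f^{in},\qquad
S^\nu=(\boldsymbol\lambda+\Sigma^\nu)^{-1}(\boldsymbol\lambda-\Sigma^\nu).
\end{equation}
Both factors have non-negative entries and positive diagonal. For the first one,
this is because $\boldsymbol\lambda+\Sigma^\nu$ is strictly diagonally dominant
with non-positive entries off the diagonal. Hence $S^\nu_{ij}\ge0$ and
$S^\nu_{ii}>0$. The rows of $S^\nu$ have sum $1$, because $\Sigma^\nu$ vanishes on
constants. At the outer nodes $f^{out}=f^{in}$.

For the asymptotic behaviour we shall assume that
\begin{equation}\label{H}
\eqref{CC}\text{ holds, and }\lambda_i=\lambda,\ a_i=a>0\text{ for all }i\in\M,
\end{equation}
together with the condition, also used in \cite{G2},
\begin{equation}\label{nd}
\text{for each $\nu$ there is $l\in\M^\nu$ with }\sigma^\nu_{il}>0
\text{ for all }i\in\M^\nu\setminus\{l\}.
\end{equation}
Under \eqref{H} the matrices $S^\nu$ are symmetric, and \emph{we take
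$\lambda=a=1$}, by setting $x=\lambda x'$, $\psi=\lambda\psi'$, $f=\lambda f'/a$.

\section{\bf Local solutions}

We first solve the parabolic equation for a given continuous $u$. On a network let
$\HH=H^1(\A)$ in case \eqref{KC}. In case \eqref{CC} let $\HH$ be the subspace of
functions which are continuous across the nodes. The form
\begin{align*}
\fa(\phi,\chi)={}&\sum_i\int_{I_i}(D_i\phi_x\chi_x+b_i\phi\chi)\,dx
+\sum_jd_j\phi(e_j)\chi(e_j)\\
&+\frac12\sum_{\nu}\sum_{i,j\in\M^\nu}\alpha^\nu_{ij}
\big((\phi_j-\phi_i)(\chi_j-\chi_i)\big)(N_\nu),
\end{align*}
without the last sum in case \eqref{CC}, is coercive on $\HH$. Let $A$ be the
associated positive self-adjoint operator in $L^2(\A)$. Define
$\Psi^P\in\HH\cap H^2(\A)$ by $\fa(\Psi^P,\chi)=\sum_jP_j\chi(e_j)$ for
$\chi\in\HH$. Then $\phi=\psi-\Psi^P$ has $\phi(0)\in D(A)$ and is given by
\begin{equation}\label{duh}
\phi(t)=e^{-tA}\phi(0)+\int_0^te^{-sA}\,au(t-s)\,ds .
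\end{equation}
By interpolation $D(A^{7/8})\subset H^{7/4}(\A)$, and this space is compactly
embedded in $C^1(\A)$. Since $\|A^{7/8}e^{-sA}\|\le Cs^{-7/8}e^{-cs}$, we get
\begin{equation}\label{parnet}
\|\psi_x(t)\|_\infty+\|\psi(t)\|_{H^{7/4}}\le C\Big(1+\sup_{s\le t}\|u(s)\|_2\Big),
\end{equation}
with $C$ independent of $t$ and of the kernels.

In the plane we set $\phi=\psi$, $A=b-\Delta$ and
$\fa(\phi,\phi)=\int(|\nabla\phi|^2+b\phi^2)\,dx$. Then \eqref{duh} holds with
$e^{-sA}=e^{-bs}\Gamma_s*$, where the heat kernel satisfies
$\|\nabla\Gamma_s\|_1\le Cs^{-1/2}$ and $\|\nabla\Gamma_s\|_\infty\le Cs^{-3/2}$.
Let $0\le u\le K$ on $[0,t]$ and $L\ge0$. We split $u=\min\{u,L\}+(u-L)_+$ and use
$\int_0^\infty\min\{Ks^{-1/2},\eta s^{-3/2}\}ds=4\sqrt{\eta K}$ to obtain
\begin{equation}\label{parpl}
\|\nabla\psi(t)\|_\infty\le\|\nabla\psi_0\|_\infty+CL
+C\Big(K\sup_{s\le t}\|(u(s)-L)_+\|_1\Big)^{1/2},
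\end{equation}
where $C$ depends only on $b$.

In both settings $\nabla\psi$ is continuous for $t>0$, and the affine map
$u\mapsto\nabla\psi$ is Lipschitz for the sup norm, uniformly in time. By maximal
regularity, $\psi$ belongs to $H^1(0,T;L^2)\cap L^2(0,T;H^2)\cap C([0,T];H^1)$.

By a \emph{solution} on $[0,T]$ we mean a bounded continuous $f$ which satisfies
the first equation of \eqref{sys} along the characteristics and the conditions at
the nodes pointwise, with $\psi$ given by \eqref{duh}.

\begin{theo}\label{loc}
Each of the two problems has a unique maximal solution, defined on an interval
$[0,T_{max})$. It is non-negative and has constant mass $\mu$. If
$T_{max}<\infty$, then $f$ is unbounded. In the plane, if $f_0$ vanishes for
$|x|>R$ then $f(t)$ vanishes for $|x|>R+t$, and
\begin{equation}\label{speed}
\int_{\Dk(x,r)}u(y,t)\,dy\le\int_{\Dk(x,r+|t-t'|)}u(y,t')\,dy
\qquad\text{for }t,t'<T_{max}.
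\end{equation}
\end{theo}

\begin{proof}
Suppose the solution is known on $[0,t_0]$, $t_0\ge0$. Given a continuous
extension $f$ to $[0,t_0+\delta]$, let $\psi$ be given by \eqref{duh} and solve
$\pa_t\tilde f+\lambda\om\cdot\nabla\tilde f=Q(f,\nabla\psi)$,
$\tilde f(t_0)=f(t_0)$, along the characteristics. In the plane this preserves the
condition on the support. On a network we take
$\delta\le\tau:=\min_iL_i/\lambda_i$. Then a backward characteristic meets at most
one node, where \eqref{scat} is applied, and $\tilde f$ is continuous because
$f(t_0)$ satisfies the conditions at the nodes.

Since $S^\nu$ is stochastic, a source $Q$ contributes at most $\delta\sup|Q|$ to
$\sup|\tilde f|$. Moreover $f\mapsto Q(f,\nabla\psi)$ is Lipschitz on bounded sets
for the sup norm. Hence $f\mapsto\tilde f$ is a contraction on a ball, for some
$\delta$ which depends on $t_0$ only through $\sup_{[0,t_0]}\|f\|_\infty$. This
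gives existence, uniqueness and the blow-up criterion.

Now freeze $\psi$ and add $\sigma f$ to both sides of the equation, with
$\sigma\ge\sup k(\cdot,\cdot,\nabla\psi)$. The Picard iterates of this linear
problem are non-negative, so $f\ge0$. Integration in $\om$ gives
$u_t+\lambda\dv v=0$. The mass is conserved, since on a network
$\sum_i\delta_i^\nu\lambda_iv_i(N_\nu)=0$. Integrating over a truncated cone and
using $|v|\le u$ we get \eqref{speed}.
\end{proof}

The equations hold in the sense of distributions, with continuous $f$ and bounded
right-hand sides. By regularization, we may therefore integrate them over cones and
test them with functions of class $H^1$ in $(x,t)$.

\section{\bf A priori estimates}

In this section $T<T_{max}$, $K$ is the supremum of $f$ up to time $T$, and
$K_0=\sup f_0$. We introduce the free energy and the dissipation
$$F=\iint f\log f\,d\om\,dx-\int u\psi\,dx+\frac12\fa(\phi,\phi),\qquad
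\DD=\frac{c_0}4\int_{\{u>0\}}(1+|\nabla\psi|)\frac{\Pi^2}u\,dx .$$

\begin{prop}\label{Hth}
In the plane, and on a network under \eqref{H}, for $0\le s<t\le T$ we have
$$F(t)+\int_s^t\big(\|\psi_t\|_2^2+\DD+\DD_N\big)\,dt'\le F(s),$$
where $\DD_N=0$ in the plane and
$\DD_N=K^{-1}\sum_\nu\sum_{i\in\M^\nu}S^\nu_{ii}\,v_i(N_\nu)^2$ on a network.
\end{prop}

\begin{proof}
Let $g=f+\ep$, $g'=g(\om')$, $p=\nabla\psi$ and $k=k(\om,\om',p)$. From
$\log z\le z-1$ we get
$$g'\log\frac g{g'}\le2\big(\sqrt{gg'}-g'\big)=g-g'-\big(\sqrt g-\sqrt{g'}\big)^2.$$
By \eqref{K2}, $\iint k\,(g-g')\,d\om\,d\om'=\int g\,\om\cdot p\,d\om=v\cdot p$.
By the Cauchy--Schwarz inequality,
$$\Pi^2\le\Big(\iint|g-g'|\,d\om\,d\om'\Big)^2
\le4(u+\ep)\iint\big(\sqrt g-\sqrt{g'}\big)^2d\om\,d\om' .$$
Therefore, by \eqref{K1},
\begin{equation}\label{ent}
\int Q(g,p)\log g\,d\om=\iint k\,g'\log\frac g{g'}\,d\om\,d\om'
\le v\cdot p-\frac{c_0}4(1+|p|)\frac{\Pi^2}{u+\ep}.
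\end{equation}
Let $h(f)=(f+\ep)\log(f+\ep)-\ep\log\ep$. Along the characteristics
$$(\pa_t+\om\cdot\nabla)h(f)=(1+\log g)\big(Q(g,p)-\ep\,\om\cdot p\big).$$
We integrate over the network, or over a disc containing the support. The last term
contributes $O(\ep|\log\ep|)$, and $\int Q\,d\om=0$. The outer nodes give no
contribution. Since $S^\nu$ is doubly stochastic and $h''\ge(K+\ep)^{-1}$, the
entropy lost at $N_\nu$ per unit time is
\begin{align*}
\frac12\sum_i\big(h(f_i^{in})-h(f_i^{out})\big)
&=\frac12\sum_{i,j}S^\nu_{ij}\Big(h(f_j^{in})-h(f_i^{out})
-h'(f_i^{out})(f_j^{in}-f_i^{out})\Big)\\
&\ge\frac1{K+\ep}\sum_iS^\nu_{ii}\,v_i^2 .
\end{align*}
Using \eqref{ent} and letting $\ep\to0$ we find
$$\Big[\iint f\log f\Big]_s^t\le
\int_s^t\Big(\int v\cdot\nabla\psi\,dx-\DD-\DD_N\Big)dt'.$$
It remains to combine this with the identities
$$\frac d{dt}\int u\psi=\int u\psi_t+\int v\cdot\nabla\psi,\qquad
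\frac12\frac d{dt}\fa(\phi,\phi)=\int u\psi_t-\|\psi_t\|_2^2 .$$
The first one has no terms at the nodes, because $\psi$ is continuous there,
$\sum_i\delta_i^\nu v_i(N_\nu)=0$ and $v(e_j)=0$.
\end{proof}

The next two propositions bound $f$ by means of the mass which crosses a
characteristic line or a characteristic cone.

\begin{prop}\label{line}
On a network, let $\frac12(B_i(p)-|p|)\ge\gamma>0$ for all $i,p$, and let $B_*$ be
the supremum of the $B_i(\psi_x)$ up to time $T$. Then $K\le K_0+C\mu B_*$, where
$C$ depends only on $\gamma$ and on the $L_i,\lambda_i$.
\end{prop}

\begin{proof}
Let $x(s)=x_0+\lambda_is$ be a segment of characteristic in $I_i$; it lasts at most
$L_i/\lambda_i$. We have
$$\frac d{ds}\int_{I_i}\Big(\mathbf 1_{x>x(s)}-\frac x{L_i}\Big)u\,dx
=-\lambda_if^-(x(s),s)-\frac{\lambda_i}{L_i}\int_{I_i}v\,dx .$$
Hence the integral of $f^-$ along the segment is at most $3\mu/\lambda_i$. The same
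holds for $f^+$ along the other family.

Let $0\le s\le\tau$. We integrate \eqref{pm} backwards from time $t+s$ to time $t$.
At most one node is met, and there $f^{out}$ is a convex combination of the
$f_j^{in}$. The loss rates are at least $\gamma$ and the gain rates at most $B_*$,
so
$$\|f(t+s)\|_\infty\le e^{-\gamma s}\|f(t)\|_\infty+\frac{6\mu B_*}{\min_i\lambda_i}.$$
The claim follows by iteration.
\end{proof}

\begin{prop}\label{cone}
In the plane, with $C$ depending only on $c_0,c_1$,
$$K\le C\Big(K_0+\mu\sup_{t\le T}\big(1+\|\nabla\psi(t)\|_\infty\big)^2\Big),
\qquad K\le K_0+C\sup_{t\le T}\|u(t)\|_\infty .$$
\end{prop}

\begin{proof}
Let $\ell(x,\om,t)=\int k(\om',\om,\nabla\psi)\,d\om'$ be the loss rate. Let
$\ell_*=c_1\sup(1+|\nabla\psi|)$ and $\Lambda=c_1/c_0$. By \eqref{K1},
\begin{equation}\label{gain}
\pa_tf+\om\cdot\nabla f+\ell f\le\Lambda\ell u,\qquad0\le\ell\le\ell_* .
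\end{equation}
Fix $(x,t)$ and set
$$\varrho(s,\om)=\ell(x-s\om,\om,t-s)
\exp\Big(-\int_0^s\ell(x-s'\om,\om,t-s')\,ds'\Big).$$
Then $0\le\varrho\le\ell_*$ and $\int_0^t\varrho\,ds\le1$, and \eqref{gain} gives
$$f(x,\om,t)\le K_0+\Lambda\int_0^t\varrho(s,\om)\,u(x-s\om,t-s)\,ds .$$
This proves $K\le K_0+\Lambda\sup u$. It also gives $u(x,t)\le K_0+\Lambda W$,
where
$$W=\int_0^t\!\iint\varrho(s,\om)\,f(x-s\om,\om',t-s)\,d\om'\,d\om\,ds .$$
On the other hand, integrating $u_t+\dv v=0$ over the backward cone with vertex
$(x,t)$, we obtain
$$2\pi\int_0^t\!\iint s\,(1-\om\cdot\om')\,f(x-s\om,\om',t-s)\,d\om'\,d\om\,ds
=\int_{\Dk(x,t)}u_0\le\mu .$$
We split $W$ into three parts. The region $s\le s_0$ contributes at most
$K\ell_*s_0$. The region where the angle between $\om$ and $\om'$ is at most
$\theta$ contributes at most $K\theta/\pi$. On the rest we use the flux identity.
Hence
$$W\le K\Big(\ell_*s_0+\frac\theta\pi\Big)+\frac{\ell_*\mu}{2\pi s_0(1-\cos\theta)} .$$
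The choice $\ell_*s_0=\theta/\pi=1/(4\Lambda^2)$ yields
$K\le(1+\Lambda)K_0+\frac12K+C\mu\ell_*^2$.
\end{proof}

\section{\bf Global solutions on networks}

\begin{theo}\label{bdd}
Consider the problem on a network with conditions \eqref{bc}, \eqref{TC} and either
\eqref{KC} or \eqref{CC}. Every solution is global, and
$$\sup_{t\ge0}\big(\|f(t)\|_\infty+\|\psi(t)\|_{H^{7/4}}\big)<\infty .$$
\end{theo}

\begin{proof}
Let $p_*$ be the supremum of $|\psi_x|$ up to time $T$. Since $\|u\|_2^2\le\mu K$,
inequality \eqref{parnet} and Proposition \ref{line} give
\begin{equation}\label{pstar}
p_*\le C\big(1+\sqrt{B_*}\big),
\end{equation}
where $C$ is independent of $T$ and depends on the kernels only through $\gamma$.
As $B_*\le c_1(1+p_*)$, the quantities $p_*$, $B_*$ and $K$ are bounded uniformly
in $T$. We conclude by Theorem \ref{loc} and \eqref{parnet}.
\end{proof}

We now assume \eqref{H} and \eqref{nd}, and fix a solution; the constants may
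depend on it. For $\psi\in\HH$ we set
$$G=\frac{\mu e^\psi}{\int_\A e^\psi},\qquad
J(\psi)=\frac12\fa(\psi-\Psi^P,\psi-\Psi^P)-\mu\log\int_\A e^\psi+\mu\log\mu .$$
Along the solution we set $z=u-G$, $Y_0^2=\|z\|_2^2+\|v\|_2^2$ and
$Y^2=Y_0^2+\|\psi_t\|_2^2$.

\begin{lemma}\label{hypo}
There are a function $\Phi(t)$ and constants $c,C>0$ such that
$$cY_0^2\le\Phi-J(\psi)\le CY_0^2,\qquad
\Phi(t)+c\int_s^tY^2\,dt'\le\Phi(s)\quad(0\le s<t).$$
Moreover $\|J'(\psi)\|_{\HH'}\le CY$ for almost every $t$.
\end{lemma}

\begin{proof}
The last claim follows from
$J'(\psi)\chi=\fa(\phi,\chi)-\int G\chi=\int(z-\psi_t)\chi$. By Theorem \ref{bdd}
we have $0\le f\le C$, $c\le G\le C$ and $\|G_t\|_2\le C\|\psi_t\|_2$. Hence
$$F-J(\psi)=\iint\Big(f\log\frac fG-f+G\Big)d\om\,dx$$
is comparable to $\iint(f-G)^2=Y_0^2$.

Since $\int z=0$, there is $h\in\HH$, unique up to a constant, with
$\int h_x\chi_x=-\int z\chi$ for all $\chi\in\HH$. The function $q=h_x$ satisfies
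$$q_x=z,\qquad q(e_j)=0,\qquad\sum_i\delta_i^\nu q_i(N_\nu)=0,\qquad
\|q\|_{H^1}\le C\|z\|_2\le C .$$
Also $\int q_t\chi_x=-\int v\chi_x+\int G_t\chi$, so that
$\|q_t\|_2\le C(\|v\|_2+\|\psi_t\|_2)$. The same bound holds for $\|\theta_t\|_2$,
where $\theta=q/G$.

Let $X=\int v\theta$, so that $|X|\le CY_0^2$. We test the equation for $v$ with
$\theta$. Since $\theta_x+\psi_x\theta=z/G$ and $\int uz/G=\int z^2/G$, we get
$$X'=\int\frac{z^2}G+\int v\,(\theta_t-B\theta)
-\sum_\nu\sum_{i\in\M^\nu}\delta_i^\nu(u_i\theta_i)(N_\nu).$$
As $G$ is continuous at $N_\nu$, we have $\sum_i\delta_i^\nu\theta_i(N_\nu)=0$.
Thus $u_i$ may be replaced by $u_i-u_l$ in the last sum, with $l$ as in \eqref{nd}.
By \eqref{nd} the kernel of $\Sigma^\nu$ consists of the constant vectors, so
\eqref{TC} gives $|u_i-u_l|\le C\sum_j|v_j|$ at $N_\nu$. Here $\Pi=|v|$, so
$\DD\ge c\|v\|_2^2$, and Young's inequality yields
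$$X'\ge c\|z\|_2^2-C\big(\|\psi_t\|_2^2+\DD+\DD_N\big).$$
By Proposition \ref{Hth}, $\Phi=F-\ep X$ has the required properties for small
$\ep>0$.
\end{proof}

We use the {\L}ojasiewicz--Simon inequality in the following form
\cite[Theorem 1]{FM}. Let $\HH$ be a Hilbert space, continuously and densely
embedded in $L^2$. Let $J:\HH\to\R$ be analytic, let $J'(\Psi)=0$, and let
$J''(\Psi):\HH\to\HH'$ be Fredholm of index zero. Then there are
$\kappa\in[\frac12,1)$ and $C$ such that
\begin{equation}\label{LS}
|J(\psi)-J(\Psi)|^\kappa\le C\|J'(\psi)\|_{\HH'}
\end{equation}
for $\psi$ near $\Psi$ in $\HH$. Our $J$ is analytic because $\HH\subset C(\A)$,
and $J''$ is a compact perturbation of the isomorphism defined by $\fa$.

\begin{theo}\label{conv}
Let \eqref{H} and \eqref{nd} hold. For every solution there is a stationary
solution $(U,0,\Psi)$, with $U=\mu e^{\Psi}/\int_\A e^{\Psi}$, such that for all
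$1\le p<\infty$
$$\lim_{t\to\infty}\big(\|u(t)-U\|_p+\|v(t)\|_p+\|\psi(t)-\Psi\|_{C^1(\A)}\big)=0 .$$
\end{theo}

\begin{proof}
The function $\Phi$ is non-increasing and bounded below, so $Y\in L^2(0,\infty)$.
The orbit of $\psi$ is relatively compact in $C^1(\A)$ by Theorem \ref{bdd}. Hence
there are $t_n\to\infty$ with $Y(t_n)\to0$ and $\psi(t_n)\to\Psi$ in $C^1(\A)$. By
Lemma \ref{hypo}, $J'(\Psi)=0$, which means that $(U,0,\Psi)$ is stationary, and
$e(t):=\Phi(t)-J(\Psi)$ decreases to $0$.

By compactness there is $\delta>0$ such that \eqref{LS} holds for $\psi(t)$
whenever $\|\psi(t)-\Psi\|_2<\delta$. At almost all such times, since $Y_0$ is
bounded and $2\kappa\ge1$,
$$e^\kappa\le|J(\psi)-J(\Psi)|^\kappa+CY_0^{2\kappa}\le CY .$$
Therefore $-(e^{1-\kappa})'\ge cY$ at these times, as long as $e>0$. If $e$ reaches
$0$, then $Y$ vanishes afterwards. So, if $\|\psi-\Psi\|_2<\delta$ on $[t_n,t)$,
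$$\int_{t_n}^t\|\psi_t\|_2\,dt'\le Ce(t_n)^{1-\kappa}.$$
Choose $n$ with $\|\psi(t_n)-\Psi\|_2+Ce(t_n)^{1-\kappa}<\delta$. By continuity,
$\|\psi(t)-\Psi\|_2<\delta$ for all $t\ge t_n$, and $\psi_t\in L^1(t_n,\infty;L^2)$.
Thus $\psi(t)\to\Psi$ in $L^2$, and by compactness in $C^1$. Finally
$cY_0^2\le\Phi-J(\psi)\to0$ and $G\to U$. This gives the convergence of $u,v$ in
$L^2$, hence in $L^p$ since they are bounded.
\end{proof}

\begin{rema}
The limit need not be constant, even for $b_i=b$ and $d_j=P_j=0$. In that case the
constant state has $\bar\psi=\mu/(b|\A|)$, where $|\A|=\sum_iL_i$. If $\chi$ is an
eigenfunction of $A$ with zero mean, then
$J''(\bar\psi)(\chi,\chi)=\fa(\chi,\chi)-\mu|\A|^{-1}\|\chi\|_2^2$ is negative for
large $\mu$. For small $s\neq0$ the data $\psi_0=\bar\psi+s\chi$,
$f_0=\mu e^{\psi_0}/\int e^{\psi_0}$ then give $J(\Psi)\le F(0)<J(\bar\psi)$.
\end{rema}

We end this section with the system with constant friction of \cite{GN,G1,G2}.

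\begin{theo}\label{const}
Fix the network, the data, numbers $\beta_i>0$ and all the coefficients except the
friction. There is $\beta_*$ such that, for $\beta\ge\beta_*$, Theorems \ref{bdd}
and \ref{conv} hold for the solution with these data of the system with constant
frictions $B_i=\beta\beta_i$.
\end{theo}

\begin{proof}
Solve the problem with $B_i(p)=\max\{\beta\beta_i,2|p|\}$. For $\beta\ge1$ we can
take $\gamma=\frac14\min_i\beta_i$, so the constant in \eqref{pstar} does not
depend on $\beta$. From $B_*\le\beta\max_i\beta_i+2p_*$ we get
$p_*\le C(1+\sqrt\beta)$. For large $\beta$ this is less than
$\frac12\beta\min_i\beta_i$, and then $B_i(\psi_x)=\beta\beta_i$ everywhere. The
proof of uniqueness in Theorem \ref{loc} applies to constant frictions as well.
\end{proof}

\section{\bf Global solutions in the plane}

Let $\KK$ be the fundamental solution of $b-\Delta$. It belongs to $L^2$, it is
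bounded away from the origin, and $\KK(x)=\frac1{2\pi}\log\frac1{|x|}+O(1)$ near
the origin. The quantity $\frac12\fa(\psi,\psi)-\int u\psi$ is minimal for
$\psi=\KK*u$. By Jensen's inequality and $s\log s\ge-1/e$, it follows that
\begin{equation}\label{Flow}
F\ge\int u\log_+u-\frac12\int u\,(\KK*u)-\frac1e\,|{\rm supp}\,u| .
\end{equation}
The logarithmic Hardy--Littlewood--Sobolev inequality \cite{CL} states that a
bounded, compactly supported $g\ge0$ with $\int g=M>0$ satisfies
$$\int g\log g+\frac2M\iint g(x)g(y)\log|x-y|\,dx\,dy\ge-M\Big(1+\log\frac\pi M\Big).$$
Since $M(1+\log\frac\pi M)\le\pi$, it implies
\begin{equation}\label{HLS}
\iint g(x)g(y)\log\frac1{|x-y|}\,dx\,dy\le\frac M2\int g\log_+g+\frac{\pi M}2 .
\end{equation}
We need a local version.

\begin{lemma}\label{locHLS}
Let $u\ge0$ be bounded, with compact support and mass $\mu$. Suppose that
$\int_{\Dk(x,\rho)}u\le\mu'$ for all $x$. Then
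$$\frac12\int u\,(\KK*u)\le\frac{\mu'}{8\pi}\int u\log_+u+C(\mu,\rho,b).$$
\end{lemma}

\begin{proof}
Apply \eqref{HLS} to the restriction of $u$ to each square of a grid of side
$\rho$, and add the results. Then average over all translations of the grid. The
fraction of translations for which $x$ and $y$ lie in the same square is
$\chi(x-y)$, where $\chi(x)=(1-|x_1|/\rho)_+(1-|x_2|/\rho)_+$. Hence
$$\iint u(x)u(y)\,\chi(x-y)\log\frac1{|x-y|}\,dx\,dy
\le\frac{\mu'}2\int u\log_+u+\frac{\pi\mu}2 .$$
The function $\chi$ has compact support and $1-\chi(x)\le2|x|/\rho$. Therefore
$\KK(x)-\frac1{2\pi}\chi(x)\log\frac1{|x|}$ is bounded, and the claim follows.
\end{proof}

The next theorem is the analogue, at finite speed, of the chemotactic collapse
proved for the Keller--Segel system in \cite{SS}.

\begin{theo}\label{glob}
Consider the problem in the plane, under \eqref{K1} and \eqref{K2}. If
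$T=T_{max}<\infty$, then $u(t)$ converges weakly as $t\to T$ to a measure which has
an atom of weight at least $8\pi$. If $\mu\le8\pi$, the solution is global.
\end{theo}

\begin{proof}
Let $T=T_{max}<\infty$. The supports stay in a fixed disc, and
$|\frac d{dt}\int u\chi|\le\mu\|\nabla\chi\|_\infty$ for smooth $\chi$. So $u(t)$
converges weakly to a measure $u_T$ of mass $\mu$. Passing to the limit,
\eqref{speed} remains true when $t$ or $t'$ equals $T$.

Suppose that all the atoms of $u_T$ weigh less than $8\pi$. Only finitely many
weigh more than $1$, so all of them weigh less than some $\mu'<8\pi$. By
compactness there is $\rho\in(0,T)$ with $u_T(\Dk(x,2\rho))\le\mu'$ for all $x$. By
\eqref{speed}, $\int_{\Dk(x,\rho)}u(t)\le\mu'$ for all $x$ and all
$t\in[T-\rho,T)$. For such $t$, Proposition \ref{Hth}, \eqref{Flow} and Lemma
\ref{locHLS} give
$$\Big(1-\frac{\mu'}{8\pi}\Big)\int u\log_+u\le F(0)+C .$$
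Since $u$ is bounded on $[0,T-\rho]$, it follows that
$$\eta_L:=\sup_{t<T}\|(u(t)-L)_+\|_1\le\frac C{\log L}\qquad\text{for }L>1 .$$
Let $K$ be the supremum of $f$ up to some time $T'<T$. By Proposition \ref{cone}
and \eqref{parpl},
\begin{equation}\label{close}
K\le CK_0+C\mu\big(1+\|\nabla\psi_0\|_\infty+L\big)^2+C\mu\,\eta_LK .
\end{equation}
We fix $L$ with $C\mu\eta_L\le\frac12$. Then $K$ is bounded uniformly in $T'$,
which contradicts Theorem \ref{loc}. This proves the first claim.

Suppose now that $\mu\le8\pi$ and $T<\infty$. Then $\mu=8\pi$ and
$u_T=\mu\delta_{x_0}$ for some $x_0$. By \eqref{speed}, $u(t)$ is supported in
$\Dk(x_0,T-t)$ for all $t<T$. If $f_0(x,\om)>0$, then $f(x+t\om,\om,t)>0$ for all
$t<T$, because the gain term is non-negative. Hence $x+T\om=x_0$. This cannot hold
on the non-empty open set $\{f_0>0\}\subset\R^2\times\Sp$.
\end{proof}

\begin{rema}
Theorem \ref{loc} and Proposition \ref{cone} only use $k\ge0$, the regularity of
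$k$ and \eqref{gain}. These hold, with $\Lambda=\pi$, for the kernel
$k=(\om\cdot p)_+$ of \cite{BC2}, which is not balanced. Taking $L=0$ and
$\eta_0=\mu$ in \eqref{close}, we see that for this kernel too the solutions of
\eqref{sys} with small mass are global and bounded, without any symmetry.
\end{rema}

\section{\bf Blow-up above the critical mass}

In this section we work in the plane and also assume \eqref{K3}. We fix $\mu>8\pi$,
$R\ge1$ and $T>0$. We consider data of mass $\mu$ such that, for all orthogonal
matrices $O$,
\begin{equation}\label{rad}
\begin{gathered}
f_0(Ox,O\om)=f_0(x,\om),\qquad\psi_0(Ox)=\psi_0(x),\\
f_0=0\ \text{ for }|x|>R,\qquad\|\psi_0\|_2\le R .
\end{gathered}
\end{equation}
In the three lemmas we suppose that $T_{max}>T$. \emph{All the constants depend
only on $\mu,R,T,b,c_0,c_1$.}

By uniqueness the symmetry is preserved, so $u$ is radial and $v$ is parallel to
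$x$. Up to time $T$ the support lies in $\Dk(0,R_1)$, where $R_1=R+T$. We set
$$m(r,t)=\int_{\Dk(0,r)}u(x,t)\,dx,\qquad E(x,t)=\frac{m(|x|,t)}{2\pi|x|^2}\,x .$$
The first lemma says that, near the origin, $\nabla\psi$ is close to the field $-E$
given by the Poisson equation.

\begin{lemma}\label{ell}
We have $|\nabla\psi+E|\le C_1|x|^{-1/2}$ for $0<|x|\le R_1$ and $T/2\le t\le T$.
\end{lemma}

\begin{proof}
The field $E$ is a gradient and $\dv E=u$, so $\Delta E=\nabla u$. The continuity
equation gives $E_t=-v$. Hence the bounded function $Z=\nabla\psi+E$ solves
$Z_t-\Delta Z+bZ=bE-v$ in the sense of distributions, and
$$Z(t)=e^{-bt}\,\Gamma_t*\big(\nabla\psi_0+E(0)\big)
+\int_0^te^{-bs}\,\Gamma_s*(bE-v)(t-s)\,ds .$$
For $t\ge T/2$ we have
$|\Gamma_t*\nabla\psi_0|\le\|\nabla\Gamma_t\|_2\|\psi_0\|_2\le C$. From
$|E|\le\mu/(2\pi|x|)$ we get $|\Gamma_s*E|\le Cs^{-1/2}$.

Finally $|\Gamma_s*v|\le\Gamma_s*u\le C/s$. The part of a circle inside any disc of
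radius $\rho$ has length at most $2\pi\rho$, so the integral of $\Gamma_s$ over any
circle is at most $Cs^{-1/2}$. The radial function $\Gamma_s*u$ equals its mean
over the circle of radius $|x|$, hence $\Gamma_s*u\le C|x|^{-1}s^{-1/2}$. The
geometric mean of the two bounds is $C|x|^{-1/2}s^{-3/4}$, which is integrable in
$s$ on $(0,T)$.
\end{proof}

\begin{lemma}\label{drop}
There are $r_*,c_*\in(0,1]$ with the following property. If $0<r\le r_*$,
$T/2\le t_0\le T-r$ and $m(r,t_0)\ge8\pi+r^{1/8}$, then
$$F(t_0+r)\le F(t_0)-c_*\sqrt r .$$
\end{lemma}

\begin{proof}
Let $\eta=r^{1/8}$, $\rho=2r$ and $I=[t_0,t_0+r]$. By \eqref{speed},
$m(\rho,t)\ge8\pi+\eta$ for $t\in I$. We set
$$w=\min\Big\{1,\frac{\rho^2}{|x|^2}\Big\},\qquad\xi=wx,\qquad
V(t)=\int\xi\cdot v\,dx,\qquad W(t)=\int\sqrt w\,\Pi\,dx .$$
The Lipschitz field $\xi$ has divergence $2$ for $|x|<\rho$ and $0$ for $|x|>\rho$,
and the operator norm of $\nabla\xi$ is $w$. Since $|x|\sqrt w\le\rho$, we have
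$|V|\le\rho W$.

We test the kinetic equation with $\xi\cdot\om$. By \eqref{K2},
$Q(f,p)=u\,\om\cdot p+Q(f-u,p)$, so
$$V'=\iint f\,\om\cdot(\nabla\xi)\om\,d\om\,dx+\frac12\int u\,\xi\cdot\nabla\psi\,dx
+\iint(\xi\cdot\om)\,Q(f-u,\nabla\psi)\,d\om\,dx .$$
Writing $f=u+(f-u)$, we see that the first term is at most $m(\rho,t)+W$. By Lemma
\ref{ell} and $|x|^{1/2}w\le\sqrt\rho$, the second one is at most
$$-\frac1{4\pi}\int_{\Dk(0,\rho)}u\,m(|x|,t)\,dx+C\sqrt r
=-\frac{m(\rho,t)^2}{8\pi}+C\sqrt r .$$
The third one is at most $2c_1\int|x|(1+|\nabla\psi|)\,w\,\Pi\,dx\le CW$, again by
Lemma \ref{ell}. Since $m-m^2/(8\pi)\le-\eta$ for $m\ge8\pi+\eta$, for small $r_*$
we obtain
$$V'\le-\frac\eta2+CW\qquad\text{on }I.$$
We multiply by $\min\{t-t_0,\,t_0+r-t\}$, integrate by parts and use $|V|\le2rW$.
This gives, for some $C_2\ge1$,
\begin{equation}\label{etaW}
\eta\le\frac{C_2}r\int_IW\,dt .
\end{equation}

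It remains to bound $W$ by the dissipation. Let $\ep=\eta/(4C_2)\le1$. The set
where $m(|x|,t)\le\ep$ carries mass at most $\ep$, so it contributes at most $2\ep$
to $W$. At the other points of $\Dk(0,R_1)$ we claim that
$$1+|\nabla\psi|\ge\frac{c\,\ep^2}{|x|}.$$
Indeed, if $C_1|x|^{1/2}\le\ep/(4\pi)$, then Lemma \ref{ell} gives
$|\nabla\psi|\ge\ep/(4\pi|x|)$; otherwise $|x|\ge c\,\ep^2$. By the Cauchy--Schwarz
inequality and $|x|w\le\rho$,
$$W\le2\ep+C\,\DD^{1/2}\Big(\int\frac{|x|\,w\,u}{\ep^2}\,dx\Big)^{1/2}
\le2\ep+\frac C\ep\sqrt{r\DD}.$$
Inserting this in \eqref{etaW} we get
$\frac\eta2\le\frac C\eta\big(\int_I\DD\,dt\big)^{1/2}$. Thus
$\int_I\DD\,dt\ge c_*\eta^4=c_*\sqrt r$, and Proposition \ref{Hth} concludes the
proof.
\end{proof}

Conversely, a low free energy forces an excess of mass in a small disc.

\begin{lemma}\label{conc}
There is $C_*>0$ with the following property. If $t\le T$, $\Theta\ge C_*$ and
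$F(t)\le-\Theta$, then $m(r,t)\ge8\pi+r^{1/8}$ for some
$r\in(0,e^{-\Theta/C_*}]$.
\end{lemma}

\begin{proof}
Let $g\ge0$ be radial and supported in $\Dk(0,R_1)$, with mass $m_g(r)$ in
$\Dk(0,r)$. By Newton's theorem,
$$\iint g(x)g(y)\log\frac{R_1}{|x-y|}
=\iint g(x)g(y)\log\frac{R_1}{\max\{|x|,|y|\}}=\int_0^{R_1}m_g(r)^2\frac{dr}r .$$
With $g=u$, inequality \eqref{Flow} gives
$$F\ge\int u\log_+u-\frac1{4\pi}\int_0^{R_1}m^2\frac{dr}r-C .$$
Now let $g$ be the restriction of $u$ to a centred disc containing the mass $8\pi$.
Then \eqref{HLS} gives
$$\frac1{4\pi}\int_0^{R_1}\min\{m,8\pi\}^2\frac{dr}r\le\int u\log_+u+C .$$
Since $m^2-\min\{m,8\pi\}^2\le2\mu(m-8\pi)_+$, we obtain
$$F\ge-C-\frac\mu{2\pi}\int_0^{R_1}(m-8\pi)_+\frac{dr}r .$$
Suppose that $s\ge1$ and $m(r,t)<8\pi+r^{1/8}$ for all $r\le e^{-s}$. Then the last
integral is at most $8+\mu(s+\log R_1)$, so $F(t)>-C_*s$ for a suitable $C_*$. The
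choice $s=\Theta/C_*$ proves the claim.
\end{proof}

\begin{theo}\label{blow}
Consider the problem in the plane, under \eqref{K1}--\eqref{K3}. Let $\mu>8\pi$,
$R\ge1$ and $T>0$. There is $\Theta>0$ such that every solution of mass $\mu$ whose
data satisfy \eqref{rad} and $F(0)\le-\Theta$ has $T_{max}\le T$ and
$$\limsup_{t\to T_{max}}\|u(t)\|_\infty=\infty .$$
Such data exist whenever $R\ge\mu\|\KK\|_2$. In particular, blow-up in finite time
occurs for every mass $\mu>8\pi$.
\end{theo}

\begin{proof}
Choose $\Theta\ge C_*$ so large that
$$e^{-\Theta/C_*}\le r_*,\qquad
\frac1{c_*}\int_\Theta^\infty e^{-(s-1)/(2C_*)}\,ds\le\frac T2 ,$$
and suppose that $T_{max}>T$. Let $t_0=T/2$ and $\Theta_0=\Theta$, so that
$F(t_0)\le-\Theta_0$. Given $t_j\in[T/2,T]$ and $\Theta_j\ge\Theta$ with
$F(t_j)\le-\Theta_j$, Lemma \ref{conc} provides $r_j\le e^{-\Theta_j/C_*}$ with
$m(r_j,t_j)\ge8\pi+r_j^{1/8}$. We set
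$$t_{j+1}=t_j+r_j,\qquad\Theta_{j+1}=\Theta_j+c_*\sqrt{r_j}\le\Theta_j+1 .$$
Then
$$r_j\le\sqrt{r_j}\;e^{-\Theta_j/(2C_*)}
\le\frac1{c_*}\int_{\Theta_j}^{\Theta_{j+1}}e^{-(s-1)/(2C_*)}\,ds .$$
Hence $r_0+\dots+r_j\le T/2$, that is $t_{j+1}\le T$, and Lemma \ref{drop} gives
$F(t_{j+1})\le-\Theta_{j+1}$. So the construction never stops, and $r_j\to0$. But
$\|u(t_j)\|_\infty\ge8/r_j^2$ with $t_j\le T$, which contradicts $T_{max}>T$. Thus
$T_{max}\le T$, and $u$ is unbounded by Theorem \ref{loc} and the second inequality
of Proposition \ref{cone}.

To construct the data, let $g\ge0$ be smooth and radial, with mass $\mu$ and
support in the unit disc. For $0<\ep<1$ set $f_0=u_0=\ep^{-2}g(x/\ep)$ and
$\psi_0=\KK*u_0$. Then $\|\psi_0\|_2\le\mu\|\KK\|_2$ and
$$F(0)=\int u_0\log u_0-\frac12\int u_0\,(\KK*u_0)
=2\mu\Big(1-\frac\mu{8\pi}\Big)\log\frac1\ep+O(1),$$
which tends to $-\infty$ as $\ep\to0$.
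\end{proof}

In the original variables, Theorems \ref{glob} and \ref{blow} say that, under
\eqref{K1}--\eqref{K3}, all solutions of mass $\mu$ in the plane are global if and
only if $\mu\le8\pi\lambda D/a$.

\begin{thebibliography}{99}

\bibitem{BFR} J. Bierkens, P. Fearnhead, G. Roberts, \emph{The Zig-Zag process and
super-efficient sampling for Bayesian analysis of big data}, Ann. Statist. 47 (2019).

\bibitem{BDP} A. Blanchet, J. Dolbeault, B. Perthame, \emph{Two-dimensional
Keller--Segel model: optimal critical mass and qualitative properties of the
solutions}, Electron. J. Differential Equations 2006, No. 44.

\bibitem{BC1} N. Bournaveas, V. Calvez, \emph{Global existence for the kinetic
chemotaxis model without pointwise memory effects, and including internal
variables}, arXiv:0802.2316.

\bibitem{BC2} N. Bournaveas, V. Calvez, \emph{Critical mass phenomenon for a
chemotaxis kinetic model with spherically symmetric initial data}, Ann. Inst. H.
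Poincar\'e Anal. Non Lin\'eaire 26 (2009), 1871--1895.

\bibitem{BNR} G. Bretti, R. Natalini, M. Ribot, \emph{A hyperbolic model of
chemotaxis on a network: a numerical study}, ESAIM Math. Model. Numer. Anal. 48
(2014), 231--258.

\bibitem{CC} V. Calvez, L. Corrias, \emph{The parabolic-parabolic Keller--Segel
model in $\R^2$}, Commun. Math. Sci. 6 (2008).

\bibitem{CL} E. Carlen, M. Loss, \emph{Competing symmetries, the logarithmic HLS
inequality and Onofri's inequality on $S^n$}, Geom. Funct. Anal. 2 (1992).

\bibitem{CMPS} F. Chalub, P. Markowich, B. Perthame, C. Schmeiser, \emph{Kinetic
models for chemotaxis and their drift-diffusion limits}, Monatsh. Math. 142 (2004).

\bibitem{DMS} J. Dolbeault, C. Mouhot, C. Schmeiser, \emph{Hypocoercivity for
linear kinetic equations conserving mass}, Trans. Amer. Math. Soc. 367 (2015).

\bibitem{EY} J. Evans, H. Yolda\c s, \emph{On the asymptotic behaviour of a run and
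tumble equation for bacterial chemotaxis}, arXiv:2103.16524.

\bibitem{FM} P. Feehan, M. Maridakis, \emph{{\L}ojasiewicz--Simon gradient
inequalities for analytic and Morse--Bott functions on Banach spaces}, J. Reine
Angew. Math., doi:10.1515/crelle-2019-0029; arXiv:1510.03817.

\bibitem{FLP} E. Feireisl, Ph. Lauren\c cot, H. Petzeltov\'a, \emph{On convergence
to equilibria for the Keller--Segel chemotaxis model}, J. Differential Equations
236 (2007).

\bibitem{GS} R. Glassey, J. Schaeffer, \emph{The ``two and one-half dimensional''
relativistic Vlasov Maxwell system}, Comm. Math. Phys. 185 (1997).

\bibitem{GA} J. M. Greenberg, W. Alt, \emph{Stability results for a diffusion
equation with functional drift approximating a chemotaxis model}, Trans. Amer.
Math. Soc. 300 (1987).

\bibitem{G1} F. R. Guarguaglini, \emph{Stationary solutions and asymptotic
behaviour for a chemotaxis hyperbolic model on a network}, arXiv:1707.02955.

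\bibitem{G2} F. R. Guarguaglini, \emph{Global solutions for a chemotaxis
hyperbolic-parabolic system on networks with nonhomogeneous boundary conditions},
arXiv:1809.04623.

\bibitem{GMNR} F. R. Guarguaglini, C. Mascia, R. Natalini, M. Ribot,
\emph{Stability of constant states and qualitative behavior of solutions to a one
dimensional hyperbolic model of chemotaxis}, Discrete Contin. Dyn. Syst. Ser. B 12
(2009).

\bibitem{GN} F. R. Guarguaglini, R. Natalini, \emph{Global smooth solutions for a
hyperbolic chemotaxis model on a network}, SIAM J. Math. Anal. 47 (2015);
arXiv:1411.6109.

\bibitem{HJ} A. Haraux, M. A. Jendoubi, \emph{Convergence of bounded weak solutions
of the wave equation with dissipation and analytic nonlinearity}, Calc. Var.
Partial Differential Equations 9 (1999).

\bibitem{HS} T. Hillen, A. Stevens, \emph{Hyperbolic models for chemotaxis in 1-D},
Nonlinear Anal. Real World Appl. 1 (2000).

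\bibitem{Ho} T. Hosono, \emph{Global existence for the fully parabolic
Keller--Segel system with critical mass on the plane}, arXiv:2602.03768.

\bibitem{HKS} H. J. Hwang, K. Kang, A. Stevens, \emph{Global existence of classical
solutions for a hyperbolic chemotaxis model and its parabolic limit}, Indiana Univ.
Math. J. 55 (2006).

\bibitem{MW} S. Mischler, Q. Weng, \emph{On a linear runs and tumbles equation},
arXiv:1602.03474.

\bibitem{Mi} N. Mizoguchi, \emph{Finite-time blowup in Cauchy problem of
parabolic-parabolic chemotaxis system}, J. Math. Pures Appl. 136 (2020).

\bibitem{NSY} T. Nagai, T. Senba, K. Yoshida, \emph{Application of the
Trudinger--Moser inequality to a parabolic system of chemotaxis}, Funkcial. Ekvac.
40 (1997).

\bibitem{ODA} H. G. Othmer, S. R. Dunbar, W. Alt, \emph{Models of dispersal in
biological systems}, J. Math. Biol. 26 (1988).

\bibitem{SS} T. Senba, T. Suzuki, \emph{Chemotactic collapse in a
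parabolic-elliptic system of mathematical biology}, Adv. Differential Equations 6
(2001).

\bibitem{Wi} M. Winkler, \emph{Finite-time blow-up in the higher-dimensional
parabolic-parabolic Keller--Segel system}, J. Math. Pures Appl. 100 (2013).

\end{thebibliography}

\end{document}
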